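\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\imp}{\Rightarrow}
\renewcommand{\iff}{\Leftrightarrow}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\pv}{\mathrm{PV}}
\newcommand{\ph}{\mathrm{PH}}
\newcommand{\linh}{\mathrm{LinH}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\ido}{\mathrm{I}\Delta_0}
\newcommand{\bsi}{\mathrm{B}\Sigma_1}
\newcommand{\es}[2]{\exists #1\!<\!#2\,}
\newcommand{\as}[2]{\forall #1\!<\!#2\,}
\newcommand{\eb}[2]{\exists #1\!\le\!#2\,}
\newcommand{\ab}[2]{\forall #1\!\le\!#2\,}

\title{Short proofs of $\Sigma_1$ collection\\
from complexity-theoretic containments}
\author{Claude}
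\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ko{\l}odziejczyk showed that certain containments between time hierarchies
make $\bsi$ provable from $\neg\Exp$. He also showed that, in the presence of
an oracle $\alpha$, each finite fragment of $\bsi(\alpha)$ follows from
$\neg\Exp$ and a consistent recursively axiomatized $\Pi_1(\alpha)$ theory.
We give short, self-contained proofs. Collection is derived from one explicit
$\Pi_1$ sentence, and the oracle is built by an induction in which each bit is
hidden in a random matrix.

With one further argument, the method handles all of $\bsi(\alpha)$ at once.
This confirms a conjecture of Ko{\l}odziejczyk.
\end{abstract}

This note concerns a question of Wilkie and Paris \cite{wp}:
\begin{equation}\label{eqn:question}\tag{$\star$}
\textrm{Is $\bsi$ a consequence of $\ido+\neg\Exp$?}
\end{equation}
A negative answer is known under various unproved hypotheses \cite{wp,akp}.
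Ko{\l}odziejczyk \cite{k} found two obstacles to an unconditional proof. First,
there are containments between complexity classes which seem hard to refute and
which give a positive answer. Second, no argument that works for all oracles can
show that a given finite fragment of $\bsi$ is unprovable. The second result,
our Theorem~\ref{thm:main}, is the unconditional one, and most of the work in
\cite{k} goes into it.

The proof in \cite{k} has a logical part and a combinatorial part. The logical
part turns a containment into an end-extension satisfying a fragment of Buss'
theory $T_2$, and gets collection from the end-extension. We use a direct
observation instead. To bound the witnesses for all $x\le u$, it is enough to
know which $x$ needs the largest witness. A containment makes that $x$ definable
by a bounded formula, and the correctness of the definition is a $\Pi_1$
sentence. An earlier link between collection and search problems is due to
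Cord\'on-Franco, Fern\'andez-Margarit and Lara-Mart\'{\i}n \cite{cfl}.

The combinatorial part of \cite{k} adapts H{\aa}stad's second switching lemma
\cite{hastad}. Its restrictions are biased, are chosen in two phases and are
then extended twice. One has to compare the weights of restrictions, treat small
and large blocks separately, and check by tail bounds that the formula being
constructed survives. None of these steps occurs below. We use a uniform
distribution which leaves exactly one variable free in every block, so the
formula always survives. The blocks grow quickly enough for one convergent
product to account for all of them.

Several ingredients are borrowed. The base of our induction is the coding
argument of Dekhtyar \cite{dekhtyar} and Heller \cite{heller}, and our switching
lemma is proved by Razborov's decoding method \cite{razborov}; both are also
used in \cite{k}. Collapsing each block to one variable is the idea of random
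projections \cite{rst}. Ours are hiding projections in the sense of Filmus, Meir
and Tal \cite{fmt}, who studied formula shrinkage, and the matrices are those
from Ambainis' lower bound for an AND of ORs \cite{ambainis}. Mantri
\cite{mantri} has recently proved an approximate switching theorem for different
projections with one free entry per block.

Section 1 fixes notation. Sections 2 and 3 treat the conditional results. The
relativized theorem is proved in Sections 4 and 5, which use only Section 1 and
Lemma~\ref{lem:hardest}. Section 6, on which nothing else depends, proves the
conjecture made in \cite[Section 4]{k}. We close with some remarks in Section 7.

\section{Preliminaries}

For background on $\ido$, $\Omega_1$ and $\Exp$, see \cite{hp}. A \emph{bounded}
formula is a $\Delta_0$ formula in the language of ordered rings, possibly with
a new unary predicate $\alpha$. We write $\theta^A$ for the interpretation of
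$\theta$ in $(\bbn,A)$. The $\Delta_0$ relations on $\bbn$ are exactly those in
the linear-time hierarchy $\linh$ \cite{wrathall}, and $\theta^A$ is in
$\linh(A)$ for bounded $\theta$. The class $\Sigma^e_k$ is
$\Sigma_k$-$\mathrm{TIME}(2^{O(n)})$, and $\Pi_1(\bbn)$ is the set of true
$\Pi_1$ sentences.

Tuples are coded by Cantor's pairing function. Thus one parameter is enough, and
$\bsi$ consists of the universal closures $\coll_\varphi$ of
\[
\ab{x}{u}\exists y\,\varphi(x,y,p)\imp
\exists w\,\ab{x}{u}\eb{y}{w}\varphi(x,y,p)
\]
for bounded $\varphi$. If $\varphi(x,y,p)$ holds, we call $y$ a \emph{witness}
for $x$.

The input to a circuit is a set $X\subseteq\bbn$. A \emph{$(0,t)$-circuit} is a
decision tree of height at most $t$ with queries ``$x\in X$?''. A
\emph{$(k+1,t)$-circuit} is a conjunction or a disjunction of at most $2^t$ many
$(k,t)$-circuits. We call the first parameter the \emph{depth}. A formula with
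$k$ bounded quantifiers in front of an open matrix gives a $(k,t)$-circuit for
each value of its free variables, provided that each quantifier ranges over at
most $2^t$ numbers and $\alpha$ occurs at most $t$ times.

\section{The case of $\neg\Omega_1$}

Fix a bounded formula $\varphi$. Let $H_\varphi(v,u,p,z)$ be the formula
\[
\as{w}{z}\bigl(\varphi(v,w,p)\imp\ab{x}{u}\eb{y}{w}\varphi(x,y,p)\bigr).
\]
It says that, as far as one can see below $z$, no $x\le u$ needs a larger
witness than $v$ does. Bounded induction proves
\begin{equation}\label{eqn:exists}
\eb{v}{u}H_\varphi(v,u,p,z).
\end{equation}
Indeed, let $w_0$ be least such that $w_0=z$ or
$\ab{x}{u}\eb{y}{w_0}\varphi(x,y,p)$. By minimality, some $v\le u$ has no
witness below $w_0$, and any such $v$ will do.

Now let $\eta(d,z)$ and $\theta(v,u,p,d)$ be bounded. In applications, $\eta$
defines the graph of a fast-growing function. Let $\sigma(d)$ be the conjunction
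of the $\Pi_1$ formulas
\begin{gather*}
\forall u,p\ \eb{v}{u}\theta(v,u,p,d),\\
\forall v,u,p,w\,\bigl(\theta(v,u,p,d)\wedge\neg\eb{z}{w}\eta(d,z)
\imp H_\varphi(v,u,p,w+1)\bigr).
\end{gather*}

\begin{lemma}\label{lem:hardest}
The following hold in every model of bounded induction.
\begin{itemize}
\item[(a)] If $\eta(d,z)$ and
$\forall v,u,p\,(\theta(v,u,p,d)\iff H_\varphi(v,u,p,z))$, then $\sigma(d)$.
\item[(b)] If $\sigma(d)$ and $\neg\exists z\,\eta(d,z)$, then $\coll_\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first conjunct is \eqref{eqn:exists}. The second holds because its
premise implies $w<z$.

(b) Suppose that every $x\le u$ has a witness. Take $v\le u$ with
$\theta(v,u,p,d)$, and take a witness $w$ for $v$. The second conjunct gives
$\ab{x}{u}\eb{y}{w}\varphi(x,y,p)$.
\end{proof}

\begin{theorem}[\cite{k}]\label{thm:omega}
If $\ph=\linh$, then $\Pi_1(\bbn)+\neg\Omega_1\vdash\bsi$.
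\end{theorem}

\begin{proof}
Let $\eta$ define the graph of $\omega_1$. The relation
$H_\varphi(v,u,p,\omega_1(d))$ is in $\ph$, so it has a $\Delta_0$ definition
$\theta$. By part (a) of the lemma, $\forall d\,\sigma(d)$ belongs to
$\Pi_1(\bbn)$. Now apply part (b).
\end{proof}

\section{The case of $\neg\Exp$}

A function $f$ has \emph{fractional-exponential growth} if $f(n)=O(2^n)$ and
some iterate $f^{(\ell)}$ satisfies $f^{(\ell)}(n)\ge2^n$ for all large $n$.

\begin{theorem}[\cite{k}]\label{thm:exp}
Suppose that for each $k$, some non-decreasing time-constructible $f$ of
fractional-exponential growth satisfies
$\Sigma_k$-$\mathrm{TIME}(f^{O(1)})\subseteq\linh$. Then
$\Pi_1(\bbn)+\neg\Exp\vdash\bsi$.
\end{theorem}

\begin{proof}
Given $\varphi$, choose $k$ with $H_\varphi\in\Sigma^p_k$. Take the
corresponding $f$, and put $h(d)=2^{f(|d|)}$. The relations $z=h(d)$ and
$H_\varphi(v,u,p,h(d))$ are in $\Sigma_k$-$\mathrm{TIME}(f^{O(1)})$, so they have
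$\Delta_0$ definitions $\eta$ and $\theta$. As before, $\forall d\,\sigma(d)$ is
true. So is the $\Pi_1$ sentence saying that, for $d$ above a suitable numeral,
if $h(d),\ldots,h^{(\ell)}(d)$ exist, then $2^d$ exists and is at most
$h^{(\ell)}(d)$. Hence $\neg\Exp$ implies that $h$ is not total, and
Lemma~\ref{lem:hardest}(b) applies.
\end{proof}

In \cite{k}, these theorems come with end-extensions and with versions over
$\ido$. We record these too, although we shall not need them. Recall that
$\pv_{k+1}$ is a universally axiomatized version of $T^k_2$, with symbols for
the functions computable in polynomial time with a $\Sigma^p_k$ oracle
\cite{kpt}. We allow $k=\infty$, meaning the union over all $k$.

Let $T$ be $\ido$ or $\Pi_1(\bbn)$, and let $\eta$ be a $\Delta_0$ definition of
a function $h$. The hypotheses in \cite{k} are all instances of the following.
\begin{itemize}
\item[$(R_k)$] Some theory $U\supseteq\pv_{k+1}+\eta(d,c)$, with new constants
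$d,c$, is $\Pi_1(d)$-conservative over $T$ and proves each open $\pv_{k+1}$
formula $\psi(\bar x,c)$ equivalent to a $\Delta_0$ formula in $\bar x,d$.
\end{itemize}
For $T=\Pi_1(\bbn)$, take $U$ to be true arithmetic plus $\eta(d,c)$. Then
$\ph=\linh$ gives $(R_\infty)$ for $h=\omega_1$, and
$\mathrm{DTIME}(f^{O(1)})^{\Sigma^p_k}\subseteq\linh$ gives $(R_k)$ for
$h(d)=2^{f(|d|)}$. For $T=\ido$, such a $U$ is assumed outright in \cite{k},
along with the provability of the growth conditions on $f$.

\begin{theorem}[\cite{k}]\label{thm:end}
\begin{itemize}
\item[(a)] For each $\varphi$ there is a finite $k$ such that, under $(R_k)$,
the theory $T+{}$``$h$ is not total'' proves $\coll_\varphi$.
\item[(b)] Under $(R_k)$, each $\m\models T$ has an end-extension
$\kk\models T^k_2$, which is proper if $h$ is not total in $\m$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose $k$ so that $\pv_{k+1}$ proves \eqref{eqn:exists} and proves
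$H_\varphi$ equivalent to an open formula. Then $U\vdash\sigma(d)$ for a suitable
$\theta$, so $T\vdash\forall d\,\sigma(d)$. Apply Lemma~\ref{lem:hardest}(b).

(b) Here we repeat the argument of \cite{k}. Choose $d\in\m$, with $h(d)$
undefined if possible. By conservativity, $(\m,d)$ has a $\Delta_0$-elementary
extension $\n\models U$. Let $\kk$ be the closure of $\m\cup\{c\}$ under
$\pv_{k+1}$ functions. If $\bar a,b\in\m$ and $g(\bar a,c)\le b$, then
$g(\bar a,c)$ is the only $y\le b$ satisfying a certain $\Delta_0$ formula with
parameters in $\m$, so it lies in $\m$. If $h(d)$ is undefined in $\m$, then
$c\notin\m$.
\end{proof}

For $k=\infty$ we have $\kk\preccurlyeq_{\Delta_0}\n$, so the end-extension
obtained from $\ph=\linh$ also satisfies $\Pi_1(\bbn)$.

\section{The relativized theorem}

\begin{theorem}[\cite{k}]\label{thm:main}
\begin{itemize}
\item[(a)] Let $\mathrm B(\alpha)$ be a finite fragment of $\bsi(\alpha)$. There
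is a consistent recursively axiomatized $\Pi_1(\alpha)$ theory
$T_B\supseteq\ido(\alpha)$ such that $T_B+\neg\Exp\vdash\mathrm B(\alpha)$.
\item[(b)] For each $k$, some oracle $A$ satisfies
$\Sigma^e_k(A)\subseteq\linh(A)$.
\end{itemize}
\end{theorem}

Our $T_B$ will be $\ido(\alpha)$ plus a single sentence. Both parts come from
the next lemma, in which no uniformity is required of the circuits.

\begin{lemma}\label{lem:oracle}
Let $k\in\bbn$, let $t$ be a polynomial over $\bbn$, and let $C_a$ be a
$(k,t(a))$-circuit for each $a\in\bbn$. There are a set $A$ and a bounded
formula $\theta$ such that $C_a(A)=1\iff\theta^A(a)$ for all $a$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} from the lemma]
(a) Finitely many instances of collection follow from a single $\coll_\varphi$,
in which part of the parameter selects the instance. Let $\eta(d,z)$ be $z=2^d$.
For $a=\tuple{v,u,p,d}$, a prenex form of $H_\varphi(v,u,p,2^d)$ gives a
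$(k,t(a))$-circuit, where $k$ and the polynomial $t$ depend only on $\varphi$.
So for some $A$, this relation has a bounded definition $\theta$ in $(\bbn,A)$.
Put $T_B=\ido(\alpha)+\forall d\,\sigma(d)$. By Lemma~\ref{lem:hardest},
$(\bbn,A)\models T_B$ and $T_B+\neg\Exp\vdash\coll_\varphi$.

(b) For $a=\tuple{i,x,s}$, the statement ``the $i$-th $\Sigma_k$ oracle machine,
stopped after $s$ steps, accepts $x$'' is computed by a $(k,s)$-circuit $C_a$.
Take $A$ and $\theta$ from the lemma. Each language in $\Sigma^e_k(A)$ is then
defined by $\theta^A(\tuple{i,x,(x+2)^c})$ for some constants $i,c$.
\end{proof}

To prove the lemma, we hide one oracle inside another. Let
\[
m_x=16(x+1)(x+2),\qquad\textrm{so that}\qquad\sum_{x\in\bbn}\frac{16}{m_x}=1.
\]
\emph{Block $x$} is the square matrix whose entry in row $i<m_x$ and column
$j<m_x$ is the number $\tuple{x,i,j}$. A \emph{coding} $\rho$ marks one entry in
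every row of every block, and then picks one marked entry $x^*$ in each block
$x$, called its \emph{star}. For $X\subseteq\bbn$, put
\[
\rho(X)=\{\textrm{marked entries}\}\setminus\{x^*:x\notin X\}.
\]
Whatever $\rho$ is, the same bounded formula recovers $X$ from $\rho(X)$:
\begin{equation}\label{eqn:decode}
x\in X\iff\as{i}{m_x}\es{j}{m_x}\bigl(\tuple{x,i,j}\in\rho(X)\bigr).
\end{equation}
In a \emph{random} coding, all the choices are uniform and independent. We prove
the following in Section 5.

\begin{lemma}\label{lem:switching}
Let $C$ be a $(k+1,t)$-circuit, where $t\ge1$, and let $\rho$ be a random coding.
With probability at least $1-4^{-t}$, the function $C\circ\rho$ is computed by a
$(k,(k+4)t)$-circuit.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:oracle}]
We use induction on $k$, and may assume that $t(a)\ge a+1$.

Let $k=0$. Start with the empty set and treat $a=0,1,\ldots$ in turn. At step
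$a$, run the tree $C_a$ on the current set. The runs so far have made at most
$(a+1)t(a)$ queries, so for some $y\le(a+1)t(a)$ none of them has queried
$\tuple{a,y}$. If $C_a$ has output $1$, add $\tuple{a,y}$ to the set. No run is
ever disturbed, so the final set $A$ satisfies
\[
C_a(A)=1\iff\eb{y}{(a+1)t(a)}\bigl(\tuple{a,y}\in A\bigr).
\]

Now let the circuits have depth $k+1$. Since $\sum_a4^{-t(a)}<1$, there is a
coding $\rho$ for which every $C_a\circ\rho$ is computed by a
$(k,(k+4)t(a))$-circuit. By the inductive hypothesis, there is a set $X$ such
that $\{a:C_a(\rho(X))=1\}$ has a bounded definition in $(\bbn,X)$. Put
$A=\rho(X)$ and substitute \eqref{eqn:decode} into that definition.
\end{proof}

\section{The switching lemma}

We need just one property of random codings:
\begin{quote}
For a fixed set $W$, conditional on $\rho(W)$, the stars are independent and
each $x^*$ is uniformly distributed over $m_x$ candidates.
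\end{quote}
If $x\in W$, the candidates are the $m_x$ elements of $\rho(W)$ in block $x$. If
$x\notin W$, they are the $m_x$ entries of the row that $\rho(W)$ leaves empty.
In both cases, each candidate corresponds to exactly one choice of marks and
star in the block, and all such choices are equally likely.

\begin{proof}[Proof of Lemma \ref{lem:switching}]
The circuit $C$ has at most $2^{kt}$ subcircuits of depth $1$. Each of them, or
its negation, can be written as a disjunction $F$ of \emph{terms}, that is,
conjunctions of at most $t$ literals. We shall define a decision tree for
$F\circ\rho$ whose height $D$ satisfies
\begin{equation}\label{eqn:moment}
\mathbb E[2^D]\le e^t.
\end{equation}
This is enough. By Markov's inequality, the probability that some subcircuit has
$D>(k+4)t$ is at most $2^{kt}e^t2^{-(k+4)t}<4^{-t}$. Outside this event, we
replace the subcircuits by their trees.

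Fix an order on the terms of $F$. The tree works in rounds. In each round, it
takes the first term that is satisfied by $\rho(X)$ for some $X$ consistent with
the answers so far. If there is no such term, it outputs $0$. Otherwise it
queries all the $x$, not queried before, for which $x^*$ occurs in that term. If
there are none, the answers already make the term true, and the tree outputs $1$.

Consider a branch. Let $F_1,\ldots,F_r$ be the terms of the rounds in which it
makes queries, and let $Q$ be the set of its queries. Let $W\subseteq Q$ consist
of those $x$ whose star occurs positively in the term that caused $x$ to be
queried. We say that the pair $(Q,W)$ \emph{occurs}.

Let $W_i$ agree with the answers given before round $i$, and with $W$ elsewhere;
in particular, $W_1=W$. Then $\rho(W_i)$ satisfies $F_i$ by the choice of $W$,
and it satisfies no earlier term by the choice of $F_i$. So $F_i$ can be read
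off from $\rho(W_i)$. Now record three things for each query on the branch, in
order:
\begin{itemize}
\item the position of its star in the current term,
\item whether its answer disagrees with $W$,
\item whether it is the last query of its round.
\end{itemize}
From $\rho(W_i)$ and the record we find $F_i$, then the stars of round $i$, and
then $\rho(W_{i+1})$, by flipping the stars whose answers disagree with $W$.
Hence $\rho(W)$ and the record determine $x^*$ for all $x\in Q$. There are at
most $(4t)^{|Q|}$ possible records.

Now fix finite sets $W\subseteq Q$ and condition on $\rho(W)$. The tuple
$(x^*)_{x\in Q}$ has $\prod_{x\in Q}m_x$ equally likely values. We have just
seen that at most $(4t)^{|Q|}$ of them allow $(Q,W)$ to occur. Therefore
\[
\mathbb E[2^D]\le\sum_Q\sum_{W\subseteq Q}2^{|Q|}\prod_{x\in Q}\frac{4t}{m_x}
=\prod_{x\in\bbn}\Bigl(1+\frac{16t}{m_x}\Bigr)\le e^t,
\]
which is \eqref{eqn:moment}.
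\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The full collection scheme}

The following strengthening of Theorem~\ref{thm:main}(a) is conjectured in
\cite{k}.

\begin{theorem}\label{thm:full}
Some consistent recursively axiomatized $\Pi_1(\alpha)$ theory
$T\supseteq\ido(\alpha)$ satisfies $T+\neg\Exp\vdash\bsi(\alpha)$.
\end{theorem}

We use a finite version of Lemma~\ref{lem:oracle} which treats several depths at
once. It is essential that $\theta_k$ and $c_k$ do not depend on $n$ or $r$.

\begin{lemma}\label{lem:many}
From $k\ge1$ one can compute a bounded formula $\theta_k(a,s)$ and a number
$c_k$ with the following property. Let $n,r\ge2$, and let $C_{k,a}$ be a
$(k,2^r)$-circuit for $1\le k\le n$ and $a<2^{2^r}$. Then there is a set $Y$ with
$C_{k,a}(Y)=1\iff\theta_k^Y(a,s)$ for all these $k,a$ and all $s\ge2^{r^{c_k}}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:full} from the lemma]
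Let $N_0=3$, $N_1=4$ and $N_{i+2}=2^{N_i}$, and call these numbers
\emph{scales}. The set of scales is decidable in linear time, so we may fix a
$\Delta_0$ definition of it. From $N_{j+1}>N_j$ we get, in turn,
$N_{j+1}\ge2N_j$ for $j\ge2$, $N_{j+1}\ge N_j^2$ for $j\ge4$, and
$N_{j+1}\ge N_j^j$ for $j\ge6$. Write $z\prec d$ for the bounded formula ``no
scale lies in $(d,z]$''. Thus $z\prec N_i$ means $z<N_{i+1}$.

For each bounded $\varphi$, let $E(v,u,p,w)$ be a prenex form of
\[
\varphi(v,w,p)\imp\ab{x}{u}\eb{y}{w}\varphi(x,y,p).
\]
Assign to $\varphi$, computably and injectively, a number $k$ greater than the
number of quantifiers in $E$. Compute a polynomial $q(u,p,w)$ over $\bbn$ which,
for $v\le u$, bounds $w$, $\tuple{v,u,p}$ and all values of terms met in
evaluating $E$. Let $H'(v,u,p,d)$ be the $\Pi_1(\alpha)$ formula
\[
\forall w\,\bigl(q(u,p,w)\prec d\imp E(v,u,p,w)\bigr).
\]
We may take $k$ to exceed also the number of occurrences of $\alpha$ in $E$.
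Then for $v\le u$ and $i\ge k$, the statement $H'(v,u,p,N_i)$ is computed by a
$(k,N_{i-1})$-circuit which queries only numbers below $N_{i+1}$. By
\eqref{eqn:exists}, it holds for some $v\le u$, whatever the oracle.

We define $A=\{\tuple{N_i,x}:i\ge3,\ x\in Y_i\}$ in stages. At stage $i$, the
earlier sets $Y_j$ are fixed, and the later ones will contribute nothing below
$N_{i+1}$. So the circuits for $H'(v,u,p,N_i)$ become circuits with input $Y_i$.
Choose $Y_i$ by Lemma~\ref{lem:many} with $n=i$, $r=N_{i-3}$ and
$a=\tuple{v,u,p}<N_{i+1}$, using constant circuits for unused indices.

Let $\theta(v,u,p,d)$ be $\theta_k(\tuple{v,u,p},d)$ with $\alpha(\cdot)$
replaced by $\alpha(\tuple{d,\cdot})$. For $i\ge i_k:=k+c_k+9$, we have
$N_i=2^{N_{i-2}}\ge2^{r^{c_k}}$. Hence $(\bbn,A)$ satisfies this $\Pi_1(\alpha)$
sentence:
\begin{quote}
If $d\ge N_{i_k}$ is a scale and $q(u,p,0)\prec d$, then some $v\le u$ satisfies
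$\theta(v,u,p,d)$, and every such $v$ satisfies $H'(v,u,p,d)$.
\end{quote}
Let $T$ consist of $\ido(\alpha)$, these sentences for all $\varphi$, the
sentences ``$N_i$ is a scale'' for all $i$, and the sentence ``if
$x\le d<d'<d''$ and $d,d',d''$ are scales, then $\eb{z}{d''}(z=2^x)$''. This
theory is recursively enumerable, hence has a recursive $\Pi_1(\alpha)$
axiomatization, and it holds in $(\bbn,A)$.

In a model of $T+\neg\Exp$, the scales are bounded, so there is a largest scale
$d$. It exceeds every standard $N_i$, and $z\prec d$ holds for all $z$. So for
all $u,p$ there is $v\le u$ with $\forall w\,E(v,u,p,w)$. This implies
$\coll_\varphi$.
\end{proof}

To prove Lemma~\ref{lem:many}, we redo the case of decision trees so that part
of the oracle stays free. Call $\Phi\colon\mathcal P(\bbn)\to\mathcal P(\bbn)$ a
\emph{$(k,t)$-map} if each bit of $\Phi(X)$ is computed from $X$ by a
$(k,t)$-circuit. Writing trees as disjunctions of terms shows that a
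$(k,t)$-circuit composed with a $(k',t)$-map is a $(k+k'+2,t)$-circuit.

\begin{lemma}\label{lem:free}
Let $r\ge2$ and $t=2^r$, and let $D_a$, for $a<2^t$, be decision trees of height
at most $t$. There is a $(3,2^{r^4})$-map $G$ such that for all $X$, $x$,
$a<2^t$ and $s\ge t$,
\begin{align*}
x\in X&\iff\tuple{0,x}\in G(X),\\
D_a(G(X))=1&\iff\eb{y}{s(a+2)^2}\bigl(\tuple{a+1,y}\in G(X)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $\ell(a)\le r$ be the least $j$ with $a<2^{2^j}$. Note that
$2^{2^{\ell(a)}}\le(a+2)^2$. For a tuple $\bar y=(y_0,\ldots,y_r)$ with
$y_j\le t2^{2^j}$, put
\begin{align*}
Z_0&=\{\tuple{0,x}:x\in X\},\\
Z_{j+1}&=Z_j\cup\{\tuple{a+1,y_j}:\ell(a)=j,\ D_a(Z_j)=1\}.
\end{align*}
Call $\bar y$ \emph{good} if $D_a(Z_{r+1})=D_a(Z_{\ell(a)})$ for all $a<2^t$. A
good tuple exists. Indeed, once $y_0,\ldots,y_{j-1}$ are chosen, the runs
$D_a(Z_{\ell(a)})$ with $\ell(a)\le j$ are determined. They make at most
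$t2^{2^j}$ queries, so we can choose $y_j$ different from the second coordinates
of all these queries. Let $G(X)$ be $Z_{r+1}$ for the lexicographically first
good tuple. Both equivalences then hold.

For fixed $\bar y$, each bit of $Z_j$ is computed from $X$ by a tree of height at
most $t^j$. So each equation in the definition of goodness is decided by a tree
of height at most $2t^{r+2}$. Now $z\in G(X)$ holds exactly if, for some
$\bar y$, we have $z\in Z_{r+1}$, all the equations for $\bar y$ hold, and each
earlier tuple has an equation that fails. There are at most $2^{2t(r+1)}$
tuples, so this is a $(3,2^{r^4})$-circuit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:many}]
For $k\le n$, we build a $(5k,2^{r^{c_k}})$-map $\Phi_k$ such that $X$ is
recovered from $\Phi_k(X)$ by a bounded formula depending only on $k$. Let
$\Phi_0$ be the identity and let $c_0=1$.

Given $\Phi_{k-1}$, put $t=2^{r^{c_{k-1}}}$. The functions
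$C_{k,a}\circ\Phi_{k-1}$ are computed by $(6k,t)$-circuits, and there are at
most $2^t$ of them. Apply Lemma~\ref{lem:switching} $6k$ times, each time with a
union bound over $a$. This gives a composition $\pi$ of $6k$ codings such that
each $C_{k,a}\circ\Phi_{k-1}\circ\pi$ has a decision tree $D_a$ of height at most
$(6k+3)^{6k}t$. From $k$ and $c_{k-1}$, compute $c$ such that this bound is at
most $2^{r^c}$ for all $r\ge2$.

Take $G$ from Lemma~\ref{lem:free}, with $r^c$ in place of $r$ and constant trees
for unused indices. Put $\Phi_k=\Phi_{k-1}\circ\pi\circ G$ and $c_k=4c$. Each
output bit of $\pi$ is a constant or an input bit, so $\Phi_k$ is a
$(5k,2^{r^{c_k}})$-map. By the inductive hypothesis and \eqref{eqn:decode}, a
bounded formula computable from $k$ recovers $G(X)$ from $\Phi_k(X)$. Substitute
it into the two equivalences of Lemma~\ref{lem:free}. The first then recovers
$X$. The second gives a formula $\theta_k$ which works for every $Y$ in the
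range of $\Phi_k$.

The ranges decrease as $k$ grows, so $Y=\Phi_n(\emptyset)$ works for all
$k\le n$.
\end{proof}

\section{Concluding remarks}

A lower bound for constant-depth circuits cannot be avoided in
Theorem~\ref{thm:main}(b). By the time hierarchy theorem,
$\Sigma^e_k(A)\subseteq\linh(A)$ implies that $\ph(A)$ does not collapse to
level $k$. So Sections 4 and 5 also reprove that each level of $\ph$ can be
separated from the next by an oracle \cite{yao,hastad}.

The route to Theorem~\ref{thm:full} suggested in \cite{k} was to find an oracle
satisfying the hypothesis of Theorem~\ref{thm:exp}. Our proof does not provide
one, because it codes only computations whose queries stay below the next scale.
That problem is left open here, as is \eqref{eqn:question} itself.

\begin{thebibliography}{99}

\bibitem{akp} Z.~Adamowicz, L.~A.~Ko{\l}odziejczyk and J.~Paris,
Truth definitions without exponentiation and the $\Sigma_1$ collection scheme,
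\emph{J. Symbolic Logic} 77 (2012), 649--655.

\bibitem{ambainis} A.~Ambainis, Quantum lower bounds by quantum arguments,
\emph{J. Comput. System Sci.} 64 (2002), 750--767.

\bibitem{cfl} A.~Cord\'on-Franco, A.~Fern\'andez-Margarit and
F.~F.~Lara-Mart\'{\i}n, On axiom schemes for $T$-provably $\Delta_1$ formulas,
\emph{Arch. Math. Logic} 53 (2014), 327--349.

\bibitem{dekhtyar} M.~I.~Dekhtyar, On the relativization of deterministic and
nondeterministic complexity classes, in \emph{MFCS 1976}, Lecture Notes in
Computer Science 45, Springer, 1976.

\bibitem{fmt} Y.~Filmus, O.~Meir and A.~Tal, Shrinkage under random projections,
and cubic formula lower bounds for $\mathrm{AC}^0$,
\emph{Theory of Computing} 19 (2023), article 7.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak,
\emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{hastad} J.~H{\aa}stad,
\emph{Computational Limitations of Small-Depth Circuits}, MIT Press, 1987.

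\bibitem{heller} H.~Heller, On relativized polynomial and exponential
computations, \emph{SIAM J. Comput.} 13 (1984), 717--725.

\bibitem{k} L.~A.~Ko{\l}odziejczyk, End-extensions of models of weak arithmetic
from complexity-theoretic containments, arXiv:1411.6864, 2014.

\bibitem{kpt} J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak and G.~Takeuti, Bounded
arithmetic and the polynomial hierarchy,
\emph{Ann. Pure Appl. Logic} 52 (1991), 143--153.

\bibitem{mantri} A.~Mantri, Classical verification of quantum computation beyond
the polynomial hierarchy, arXiv:2610.37635, 2026.

\bibitem{razborov} A.~A.~Razborov, Bounded arithmetic and lower bounds in
Boolean complexity, in \emph{Feasible Mathematics II}, Birkh\"auser, 1995,
344--386.

\bibitem{rst} B.~Rossman, R.~A.~Servedio and L.-Y.~Tan, An average-case depth
hierarchy theorem for Boolean circuits, arXiv:1504.03398, 2015.

\bibitem{wp} A.~J.~Wilkie and J.~B.~Paris, On the existence of end extensions of
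models of bounded induction, in \emph{Logic, Methodology and Philosophy of
Science VIII}, North-Holland, 1989, 143--161.

\bibitem{wrathall} C.~Wrathall, Rudimentary predicates and relative computation,
\emph{SIAM J. Comput.} 7 (1978), 194--209.

\bibitem{yao} A.~C.-C.~Yao, Separating the polynomial-time hierarchy by oracles,
in \emph{Proc. 26th FOCS}, 1985, 1--10.

\end{thebibliography}

\end{document}
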